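# The Postnikov invariants of abelian C*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faurot and Ferrer computed the homotopy groups of the Morita 3-category of abelian C*-algebras at $C(T)$, together with the actions of $\pi_1$. We determine the whole homotopy type, for every compact Hausdorff space $T$. It is modelled by an explicit strict 3-groupoid, and this gives formulas for both Postnikov invariants. For a compact manifold or finite polyhedron, the top invariant has infinite order exactly when $b_2(T)>0$. A realization theorem shows that the homotopy groups and actions do not determine the 3-type, or even the 2-type.

## 1. Introduction

Let $\mathsf{AbC^*Alg}$ be Ferrer's tricategory [Fe, Appendix C]. Its objects are the unital abelian C*-algebras. A 1-morphism $C(S)\to C(T)$ is a unital C*-algebra with central maps from $C(S)$ and $C(T)$. The 2-morphisms are compatible C*-correspondences, and the 3-morphisms are adjointable bimodule maps.

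Let $\mathbb G(T)$ be the sub-tricategory with the single object $C(T)$ and all invertible 1-, 2- and 3-morphisms. Let $\mathcal X_T$ be its classifying space. Using Čech cohomology, put
$$\Gamma=\operatorname{Homeo}(T),\qquad B=H^3(T;\mathbb Z)_{\rm tor},\qquad P=H^2(T;\mathbb Z)=\operatorname{Pic}(T),\qquad U=C(T)^\times .$$
All four are regarded as discrete groups.

### What was known

The best previous result I know of is the following.

**Theorem** (Faurot–Ferrer [FF, Theorems A and B]). *The homotopy groups of $\mathbb G(T)$ are $\pi_1=B\rtimes\Gamma$, $\pi_2=P$ and $\pi_3=U$. An element $(b,g)\in\pi_1$ acts on $\pi_2$ and $\pi_3$ by pullback along $g^{-1}$.*

As they point out, this is only part of the data of a 3-type. The rest consists of the two Postnikov invariants
$$k_2\in H^3(\pi_1;\pi_2),\qquad k_3\in H^4(\tau_{\le2}\mathcal X_T;\pi_3),$$
where $\tau_{\le 2}\mathcal X_T$ is the second Postnikov stage. These are not computed in [FF]. We call $\mathcal X_T$ *split* if both vanish.

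### What is new

In §2 we define an explicit complex of $\mathbb Z\Gamma$-modules
$$K=K(T)=\bigl(K_3\xrightarrow{d}K_2\xrightarrow{d}K_1\bigr),\qquad H_3K=U,\quad H_2K=P,\quad H_1K=B.$$
It defines a strict one-object 3-groupoid $\mathbb S(T)$:

- the 1-cells are the pairs $(z,g)\in K_1\rtimes\Gamma$;
- the 2-cells are $w\colon(z,g)\Rightarrow(z+dw,g)$, for $w\in K_2$;
- the 3-cells are $u\colon w\Rrightarrow w+du$, for $u\in K_3$.

Composition along 1-cells and 2-cells is addition. Composition along the object is given in the three dimensions by $(z+gz',gg')$, $w+gw'$ and $u+gu'$.

Write $N[n]$ for a module $N$ placed in homological degree $n$, and put $\bar K=(K_2/dK_3\to K_1)$. In the derived category $D(\mathbb Z\Gamma)$ there are truncation triangles
$$P[2]\to\bar K\to B[1]\xrightarrow{\ \alpha\ }P[3],\qquad U[3]\to K\to\bar K\xrightarrow{\ \beta\ }U[4].\tag{1}$$

For a complex $C$ in positive degrees, let $|C|$ be its Dold–Kan simplicial abelian group, and put $\mathcal X(C)=E\Gamma\times_\Gamma|C|$. Evaluating formal sums of simplices gives a chain map $\varepsilon\colon C_*(|C|)\to C$. A morphism $\theta\colon C\to N[n]$ therefore defines a class
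$$\theta^\sharp=\theta\varepsilon\in\operatorname{Hom}_{D(\mathbb Z\Gamma)}(C_*(|C|),N[n])=H^n(\mathcal X(C);N).$$

**Theorem A.** *For every compact Hausdorff space $T$, the tricategory $\mathbb G(T)$ is triequivalent to the strict 3-groupoid $\mathbb S(T)$. Moreover*
$$\mathcal X_T\simeq E\Gamma\times_\Gamma|K(T)|,\qquad k_2=\alpha^\sharp,\qquad k_3=\beta^\sharp .$$

The universal cover of $\mathcal X_T$ is therefore $K(P,2)\times K(U,3)$. The space $\mathcal X_T$ itself is often not split.

**Theorem B.** *Let $T$ be a compact topological manifold, possibly with boundary, or a finite polyhedron.*

1. *The class $k_3$ has infinite order if and only if $b_2(T)>0$.*
2. *Suppose $H^3(T;\mathbb Z)$ is torsion-free, and put $D=\operatorname{Hom}(P,\mathbb C^\times)$. Then $\mathcal X_T$ is split if and only if $b_2(T)=0$ and there is a principal $D$-bundle $T'\to T$ with the following two properties.*
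   - *For each $p\in P$, viewed as a character of $D$, the associated line bundle has class $p$.*
   - *The action of $\Gamma$ lifts to $T'$, with $g(a\cdot x)=(ga)\cdot(gx)$ for $a\in D$.*
3. *For a closed connected surface, $k_2=0$. The class $k_3$ has infinite order if the surface is orientable. If it is non-orientable, $k_3$ vanishes when the Euler characteristic is odd and has order two when it is even.*
4. *For $T=S^1\times\mathbb{RP}^2$, the class $k_2$ is nonzero.*

For a finite group $G$, let $U_G=\mathbb C^\times\oplus\mathbb C[G]$. Here $G$ acts trivially on $\mathbb C^\times$, and $\mathbb C[G]$ is the additive group of the regular representation.

**Theorem C.** *Let $G$ be a finite group. Let $L$ be a complex of $\mathbb ZG$-modules such that $H_1L$ is finite, $H_2L$ is finitely generated and torsion-free, $H_3L\cong U_G$, and all other homology vanishes. Then there is a compact connected metrizable space $T$ with $\operatorname{Homeo}(T)\cong G$ and $K(T)\cong L$ in $D(\mathbb ZG)$.*

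So, for these homotopy groups, every pair $(\alpha,\beta)$ occurs.

**Corollary D.** *There are arbitrarily large finite families of compact metrizable spaces $T$ for which the $\mathcal X_T$ have isomorphic homotopy groups and $\pi_1$-actions but are pairwise not homotopy equivalent. There are also two spaces with isomorphic homotopy groups and actions for which the 2-types $\tau_{\le2}\mathcal X_T$ differ.*

### Related work and credit

Describing the Brauer group, the Picard group and the units by sheaf cohomology is classical [RW]; see [Sz] for the algebraic Brauer space. The new content of Theorem A is a comparison that respects the whole tricategory, including the homeomorphisms.

Obstructions to lifting a given group action to a continuous-trace algebra are studied in [CKRW]. The extension of a homeomorphism group by the gauge group of a circle bundle is studied in [Ma]. The torsor argument in Theorem B(2) adapts the elementary obstruction of Colliot-Thélène and Sansuc [CTS]; see also [BvH].

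For manifolds, the flatness statement in §5 is close to the structure theorems of Chen and Mann [CM]. Our proof is elementary, uses infinite products in the manner of Anderson [An], and also covers polyhedra. The method of making a space rigid in §7 goes back to de Groot and Wille; see [dG].

## 2. Preliminaries

### The complex

We write sheaves of abelian groups additively, except when multiplying actual functions. Let $\mathcal O^\times$ be the sheaf of continuous $\mathbb C^\times$-valued functions on $T$. Let $\mathcal F$ be the sheaf of *all* $\mathbb C^\times$-valued functions. Put
$$\mathcal Q=\mathcal F/\mathcal O^\times,\qquad \mathcal G(V)=\prod_{y\in V}\mathcal Q_y,\qquad \mathcal Z=\mathcal G/\mathcal Q .$$
Then
$$0\to\mathcal O^\times\to\mathcal F\to\mathcal G\to\mathcal Z\to0$$
is an exact sequence of $\Gamma$-equivariant sheaves, and $\mathcal F$ and $\mathcal G$ are flabby.

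Write $R(T;\mathcal S)\in D(\mathbb Z\Gamma)$ for the derived global sections of an equivariant sheaf $\mathcal S$. By flabbiness, the complex $\mathcal F(T)\to\mathcal G(T)\to\mathcal Z(T)$ represents the truncation $\tau^{\le2}R(T;\mathcal O^\times)$. By the exponential sequence, its cohomology groups are $U$, $H^2(T;\mathbb Z)$ and $H^3(T;\mathbb Z)$. Define
$$K_3=\mathcal F(T),\qquad K_2=\mathcal G(T),\qquad K_1=\{z\in\mathcal Z(T): [z]\in H^3(T;\mathbb Z)\text{ is torsion}\}.$$
We write $K^\bullet$ for the same complex placed in cohomological degrees $0,1,2$.

### Quoted results

We use the following facts from [FF, §§1–2].

- If $(A,\phi,\psi)$ is a 1-cell of $\mathbb G(T)$, then $\phi,\psi\colon C(T)\to Z(A)$ are isomorphisms, and $A$ has continuous trace with spectrum $T$.
- Define $g_A\in\Gamma$ by $\phi(f)=\psi(f\circ g_A)$. Then $A\mapsto g_A$ induces a surjective homomorphism $\pi_1\to\Gamma$. The Dixmier–Douady class $\delta$ identifies its kernel with $B$.
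- The 2-cells of $\mathbb G(T)$ are imprimitivity bimodules. Those from the identity to itself are the modules of sections of Hermitian line bundles.

(To show that $\delta(A)$ is torsion, [FF] splits $T$ into finitely many connected components. For general $T$, use instead the finitely many clopen sets on which the dimension of the irreducible representations is constant.)

We always identify the spectrum of $A$ with $T$ through $\phi$. Since $A$ is unital and has continuous trace, its irreducible representations $\pi_t$ are finite-dimensional, and $t\mapsto\operatorname{Tr}\pi_t(a)$ is continuous for every $a\in A$. Near every point there is $p\in A$ such that each $\pi_t(p)$ is a rank-one projection [RW, Chapter 5].

By [CH], triequivalent tricategories have homotopy equivalent classifying spaces. Also by [CH], the classifying space of a strict 3-category is the diagonal of its triple nerve.

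### The constraint cells

Write $\boxtimes$ for the tensor product over $C(T)$, and $\otimes$ for the interior tensor product of bimodules. The constraints of $\mathsf{AbC^*Alg}$ are the canonical ones induced by these tensor products. We list them because the proof must keep track of them.

The constraint 2-cells are the bimodules $[\theta]$ of the $*$-isomorphisms $\theta\colon A\to A'$ that rebracket a $\boxtimes$-product, or insert or delete a unit. Here $[\theta]=A'$, with $A$ acting on the left through $\theta$.

The constraint 3-cells are the following maps and their inverses.

- **(a)** The maps $(x\otimes y)\otimes v\mapsto x\otimes(y\otimes v)$, $a\otimes x\mapsto ax$ and $x\otimes a\mapsto xa$; the interchanger $(x\boxtimes x')\otimes(y\boxtimes y')\mapsto(x\otimes y)\boxtimes(x'\otimes y')$; and the identification $\mathrm{id}_A\boxtimes\mathrm{id}_{A'}\cong\mathrm{id}_{A\boxtimes A'}$.
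- **(b)** The naturality cells of the $[\theta]$. They have the form $x\otimes1\mapsto1\otimes\Theta(x)$, where $\Theta$ is the corresponding rebracketing of a product of bimodules.
- **(c)** The pentagonator, the 2-unitors, and the units and counits of the adjoint equivalences. These go between composites of bimodules $[\theta]$ and identities. They send the tensor product of the unit elements to the tensor product of the unit elements.

## 3. Proof of Theorem A

We equip the cells of $\mathbb G(T)$ with auxiliary choices. This gives a tricategory $\mathbb G'$ with strict functors $\mathbb G(T)\leftarrow\mathbb G'\to\mathbb S(T)$, and we show that both are triequivalences. The choices need not depend continuously on $t\in T$.

### Step 1. Markings

Let $A$ be a 1-cell. For each $t\in T$, choose an irreducible representation $(\pi_t,H_t)$ with $\pi_t(\phi(f))=f(t)$. A *frame* over an open set $V$ is a family of unit vectors $\xi_t\in H_t$, for $t\in V$, such that some $p\in A$ satisfies
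$$\pi_t(p)=|\xi_t\rangle\langle\xi_t|\qquad(t\in V).$$
Frames exist near every point. A *marking* of $A$ consists of the representations $(\pi_t,H_t)$ together with a germ $\xi^y$ of a frame at every $y\in T$.

Let $X\colon A\Rightarrow A'$ be a 2-cell between marked 1-cells. Then $X\otimes_{A'}H'_t$ is an irreducible representation of $A$ over $t$. A *marking* of $X$ is a family of unitary intertwiners $X\otimes_{A'}H'_t\to H_t$. We record it by the associated maps $\rho_t\colon X\to\operatorname{Hom}(H'_t,H_t)$. They are bimodule maps and satisfy
$$\rho_t(x)^*\rho_t(x')=\pi'_t(\langle x|x'\rangle_{A'}),\qquad \rho_t(x)\rho_t(x')^*=\pi_t({}_A\langle x,x'\rangle).$$

Identities, composites and constraint 2-cells are marked as follows, with $g=g_A$.

- For the unit $C(T)$, take $H_t=\mathbb C$ and the constant frame $1$.
- For $A\boxtimes A'$, take $H_t\otimes H'_{g^{-1}t}$. The germ at $y$ is $t\mapsto\xi^y_t\otimes(\xi')^{g^{-1}y}_{g^{-1}t}$.
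- For $\mathrm{id}_A$, take $\rho_t=\pi_t$.
- For the two products of bimodules, take
$$\rho_t(x\otimes x')=\rho_t(x)\rho_t(x'),\qquad \rho_t(x\boxtimes x')=\rho_t(x)\otimes\rho_{g^{-1}t}(x').\tag{2}$$
- For a constraint $[\theta]\colon A\Rightarrow A'$, let $W_t\colon H'_t\to H_t$ be the corresponding rebracketing unitary of Hilbert spaces. Take $\rho_t(a')=W_t\pi'_t(a')$.

Let $\mathbb G'$ have the marked 1-cells, the marked 2-cells, and all 3-cells of $\mathbb G(T)$ between the underlying bimodules. Give it the constraint 3-cells of $\mathbb G(T)$. The tricategory axioms are equations between 3-cells, so they hold in $\mathbb G'$.

The forgetful functor $\mathbb G'\to\mathbb G(T)$ is strict. It is surjective on 1-cells, locally surjective on 2-cells and locally bijective on 3-cells. Hence it is a triequivalence.

### Step 2. Matrix coefficients

Let $X\colon A\Rightarrow A'$ be marked. Let $\xi$ and $\eta$ be frames of $A$ and $A'$ over $V$, with associated elements $p\in A$ and $q\in A'$. For $x\in X$ put
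$$\lambda_x(t)=\langle\xi_t|\rho_t(x)\eta_t\rangle .$$
At each point of $V$ some $\lambda_x$ is nonzero, because $\eta_t$ is cyclic. Also
$$\lambda_x(t)\overline{\lambda_{x'}(t)}=\operatorname{Tr}\pi_t\bigl(p\;{}_A\langle xq,x'\rangle\bigr),$$
which is continuous in $t$. So $|\lambda_x|$ is continuous, and $\lambda_x/\lambda_{x'}$ is continuous where it is defined. The functions $\lambda_x$, restricted to the open sets where they are nonzero, therefore represent a single section
$$[\xi|X|\eta]\in\mathcal Q(V).$$

Evaluating (2) on $xq\otimes x'$ and on $x\boxtimes x'$ gives
$$[\xi|X\otimes X'|\zeta]=[\xi|X|\eta]+[\eta|X'|\zeta],\tag{3}$$
$$[\xi\otimes g\xi'\,|\,X\boxtimes X'\,|\,\eta\otimes g\eta']=[\xi|X|\eta]+g[\xi'|X'|\eta'],\tag{4}$$
where $(g\xi')_t=\xi'_{g^{-1}t}$.

For two frames of the same algebra, write $[\xi|\xi']=[\xi|\mathrm{id}_A|\xi']$. The unit isomorphisms for $\otimes$ preserve the maps $\rho_t$. So (3) includes the rules
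$$[\xi|\xi']+[\xi'|X|\eta]=[\xi|X|\eta],\qquad [\xi|X|\eta]+[\eta|\eta']=[\xi|X|\eta'].\tag{5}$$

### Step 3. A strict functor to $\mathbb S(T)$

Let $A$ be marked. A frame $\xi$ over $V$ gives the element
$$\bigl([\xi|\xi^y]_y\bigr)_{y\in V}\in\mathcal G(V).$$
By (5), replacing $\xi$ by another frame changes this element by a section of $\mathcal Q$. The images in $\mathcal Z$ therefore glue to a global section $z(A)\in\mathcal Z(T)$.

We identify its class. By the definition of the Dixmier–Douady class [RW, Chapter 5], there are an open cover $(V_i)$, frames $\xi^{(i)}$ over $V_i$, and elements $v_{ij}\in A$ with the following properties. Over $V_i\cap V_j$, the operator $\pi_t(v_{ij})$ is a partial isometry from $\mathbb C\xi^{(j)}_t$ onto $\mathbb C\xi^{(i)}_t$. The continuous functions $\nu_{ijk}$ defined by
$$\pi_t(v_{ij}v_{jk})=\nu_{ijk}(t)\pi_t(v_{ik})$$
form a cocycle representing $\delta(A)$, up to a universal sign.

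The local lifts of $z(A)$ to $\mathcal G$ given by the $\xi^{(i)}$ differ by $[\xi^{(i)}|\xi^{(j)}]$. These sections of $\mathcal Q$ lift to the functions
$$\lambda_{ij}(t)=\langle\xi^{(i)}_t|\pi_t(v_{ij})\xi^{(j)}_t\rangle,$$
and $\lambda_{ij}\lambda_{jk}=\nu_{ijk}\lambda_{ik}$. Hence
$$[z(A)]=\pm\delta(A),\tag{6}$$
with a universal sign. In particular $z(A)\in K_1$.

For a marked 2-cell $X\colon A\Rightarrow A'$, let $\xi^y$ and $\eta^y$ be the marked germs of $A$ and $A'$. Put
$$w(X)=\bigl([\xi^y|X|\eta^y]_y\bigr)_{y\in T}\in K_2 .$$
For local frames $\xi$ and $\eta$, formula (5) gives
$$[\xi|\xi^y]_y+w(X)_y=[\xi|X|\eta]_y+[\eta|\eta^y]_y .$$
The first term on the right comes from a section of $\mathcal Q$. Thus $z(A)+dw(X)=z(A')$. We also have $g_A=g_{A'}$.

For a 3-cell $f\colon X\Rrightarrow Y$, Schur's lemma gives a unique function $u(f)\colon T\to\mathbb C^\times$ with
$$\rho^Y_t(fx)=u(f)(t)\,\rho^X_t(x)\qquad(x\in X).$$
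Then $u(f)\in K_3$ and $w(Y)=w(X)+du(f)$.

Define $c\colon\mathbb G'\to\mathbb S(T)$ by
$$A\mapsto(z(A),g_A),\qquad X\mapsto w(X),\qquad f\mapsto u(f).$$
We have checked that $c$ respects sources and targets. It preserves identities. It preserves all compositions, by (3) and (4) for 1-cells and 2-cells, and by (2) and the definition of $u$ for 3-cells.

It remains to check that $c$ sends every constraint cell to an identity. The unitary $W_t$ carries marked germs to marked germs. Taking $x=1$ in Step 2 therefore gives $w([\theta])=0$.

For a constraint 3-cell we must show that it preserves the maps $\rho_t$.

- For type (a), this follows from (2), the bimodule property of $\rho_t$, and the associativity and interchange laws for linear operators.
- For type (b), it is the naturality of the unitaries $W_t$ with respect to tensor products of operators.
- For type (c), the values of $\rho_t$ on the two tensor products of unit elements are two composites of rebracketing unitaries. They agree by Mac Lane's coherence theorem for Hilbert spaces.

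Thus $c$ is a strict functor of tricategories.

### Step 4. The functor is a triequivalence

On $\pi_3$, the functor $c$ is the identity of $U$.

Let $X$ be the module of sections of a line bundle, with local unit sections $x_i$. Then $w(X)=[1|X|1]\in\mathcal Q(T)$ has the local lifts $t\mapsto\rho_t(x_i)$. Their ratios are the transition functions of the bundle. So $c$ induces the standard isomorphism $\operatorname{Pic}(T)\to H^1(T;\mathcal O^\times)$ on $\pi_2$, up to sign.

On $\pi_1$, the functor $c$ covers the identity of $\Gamma$. By (6) it is an isomorphism on the kernel $B$, and hence on $\pi_1$.

A functor between one-object 3-groupoids that induces isomorphisms on $\pi_1,\pi_2,\pi_3$ is a triequivalence. Indeed, composing with invertible cells reduces the conditions at arbitrary cells to the conditions at identity cells. Hence $\mathbb G(T)$ is triequivalent to $\mathbb S(T)$.

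### Step 5. The classifying space and its Postnikov tower

Let $\mathbb S_0\subset\mathbb S(T)$ consist of the cells with $g=1$. Its triple nerve is a trisimplicial $\mathbb Z\Gamma$-module. The normalization of this module has $K_1,K_2,K_3$ in tridegrees $(1,0,0)$, $(1,1,0)$, $(1,1,1)$, and is zero elsewhere. Its total complex is thus isomorphic to $K$. By the Eilenberg–Zilber and Dold–Kan theorems, its diagonal is equivariantly weakly equivalent to $|K|$.

For any group $M$ with a $\Gamma$-action, the nerve of $M\rtimes\Gamma$ is naturally the Borel construction on the nerve of $M$. Applying this levelwise, and using [CH], gives $\mathcal X_T\simeq\mathcal X(K)$.

The Dold–Kan functor turns the triangles (1) into equivariant homotopy fibre sequences. After taking Borel constructions, $\mathcal X(\bar K)$ and $\mathcal X(K)$ are therefore the homotopy pullbacks of the zero sections along
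$$\mathcal X(B[1])\xrightarrow{\ \alpha\ }\mathcal X(P[3]),\qquad \mathcal X(\bar K)\xrightarrow{\ \beta\ }\mathcal X(U[4]).$$
The two targets are twisted Eilenberg–Mac Lane spaces, with fundamental classes $\mathrm{id}^\sharp$. So $\mathcal X(K)\to\mathcal X(\bar K)\to\mathcal X(B[1])$ is the Postnikov tower, and its invariants are $\alpha^\sharp$ and $\beta^\sharp$. ∎

### An application to group actions

Let $G$ be a discrete group acting on $T$. By a *Morita action* of $G$ on $C(T)$ over this action we mean a lift of $K(G,1)\to K(\Gamma,1)$ to $\mathcal X_T$, up to vertical homotopy.

**Corollary 3.1.** *Morita actions over a given action are classified by the hypercohomology group $\mathbb H^3(G;K^\bullet)$. If $G$ is finite and $H^3(T;\mathbb Z)$ is a torsion group, this group is*
$$\ker\bigl(H^4_G(T;\mathbb Z)\to H^4(T;\mathbb Z)\bigr).$$

*Proof.* By Theorem A, the classes of lifts form $\pi_0(|K|^{hG})=\mathbb H^3(G;K^\bullet)$.

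If $H^3(T;\mathbb Z)$ is torsion, then $K^\bullet=\tau^{\le2}R(T;\mathcal O^\times)$. The truncation triangle identifies $\mathbb H^3(G;K^\bullet)$ with the kernel of $H^3_G(T;\mathcal O^\times)\to H^3(T;\mathcal O^\times)$. For finite $G$ we have $H^i(G;C(T))=0$ for $i>0$. The exponential sequence now gives the claim. ∎

## 4. Detecting the invariants

Let $\gamma\in\operatorname{Ext}^2_{\mathbb Z\Gamma}(P,U)$ be the restriction of $\beta$ to $P[2]$. Since $\ker(K_2\to K_1)=\mathcal Q(T)$, it is, up to sign, the class of the extension
$$0\to U\to\mathcal F(T)\to\mathcal Q(T)\to P\to0.\tag{7}$$

Suppose a subgroup $H\le\Gamma$ fixes $p\in P$. Pulling $\gamma$ back along $\mathbb Z\to P$, $1\mapsto p$, gives a class $\gamma(p)\in H^2(H;U)$. In the same way, an $H$-fixed element $b\in B$ gives $\alpha(b)\in H^2(H;P)$.

**Lemma 4.1.**

1. *If $k_2=0$ then $\alpha(b)=0$. If $nk_3=0$ then $\gamma(np)=0$.*
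2. *If $B=0$, then $k_2=0$, and $k_3$ has the same order as $\gamma$.*

*Proof.* (1) The element $p$ gives a map of $H$-complexes $\mathbb Z[2]\to\bar K$, and hence maps
$$K(H,1)\times S^2\to K(H,1)\times K(\mathbb Z,2)\to\mathcal X(\bar K).$$
On $C_*(S^2)=\mathbb Z\oplus\mathbb Z[2]$, the map $\varepsilon$ is the projection to $\mathbb Z[2]$. So $k_3=\beta^\sharp$ pulls back to
$$(0,\gamma(p))\in H^4(H;U)\oplus H^2(H;U).$$
The same argument with $S^1$ shows that $k_2$ pulls back to $(0,\alpha(b))\in H^3(H;P)\oplus H^2(H;P)$.

(2) Here $\alpha=0$ and $k_3=\gamma^\sharp$. It suffices to show that $\theta\mapsto\theta^\sharp$ is injective on $\operatorname{Hom}(P[2],U[4])$.

The base point of $|P[2]|$ is fixed, so the reduced chain complex $\tilde C_*$ is an equivariant direct summand of $C_*(|P[2]|)$. The map $\varepsilon\colon\tilde C_*\to P[2]$ is an isomorphism on $H_2$, and $H_3(K(P,2))=0$. Its fibre $\Phi$ therefore has homology only in degrees at least $4$. The kernel in question is a quotient of $\operatorname{Hom}(\Phi[1],U[4])$, which is zero. ∎

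From now on, circle bundles are principal. An *action* of a group of homeomorphisms on a circle bundle means an action of the abstract group by bundle automorphisms that cover the given homeomorphisms. No continuity in the group variable is assumed.

**Lemma 4.2.** *If $H$ fixes $p$ and $\gamma(p)=0$, then $H$ acts on a circle bundle with Chern class $\pm p$.*

*Proof.* Lift $p$ to $q\in\mathcal Q(T)$. Then $h\mapsto hq-q$ is a 1-cocycle with values in $\mathcal F(T)/U$. By (7), its image in $H^2(H;U)$ is $\pm\gamma(p)=0$. So it lifts to a 1-cocycle $h\mapsto u_h\in\mathcal F(T)$.

Let $\mathcal L$ be the sheaf of functions that are locally of the form $\lambda f$, where $\lambda$ represents $q$ and $f$ is continuous and complex-valued. It is the sheaf of sections of a line bundle of class $\pm p$. The formula
$$s\mapsto u_h^{-1}\cdot(s\circ h^{-1})$$
preserves $\mathcal L$. By the cocycle identity it defines an action of $H$ on the line bundle. Now remove the zero section and divide by $\mathbb R_{>0}$. ∎

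## 5. Equivariant circle bundles are flat

**Proposition 5.1.** *Let $T$ be a compact manifold or a finite polyhedron. Let $H$ be the group of homeomorphisms of $T$ that are homotopic to the identity. If $H$ acts on a circle bundle $E\to T$, then $c_1(E)$ is torsion.*

We first prove two local lemmas.

**Lemma 5.2.** *Let $\Omega$ be either $\mathbb R^n$ with $n\ge2$, or an open triangle in $\mathbb R^2$. Let $N$ be the group of compactly supported homeomorphisms of $\bar\Omega$ that fix $\bar\Omega\setminus\Omega$ pointwise. Suppose $N$ acts on a circle bundle $E\to\bar\Omega$. Let $s$ be a possibly discontinuous section over $\Omega$ that is invariant under $[N,N]$. Then*
$$\bar s(x)=\lim_{y\to x,\ y\in\Omega\setminus\{x\}}s(y)$$
*exists for every $x\in\bar\Omega$, and $\bar s$ is a continuous section.*

*Proof.* The fibres are compact, so for existence it suffices to show that $s$ cannot have two cluster values $e\ne e'$ at $x$. Suppose it does. Choose inductively radii $r_k$ decreasing to $0$ and distinct points $x_k,y_k$ in
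$$V_k=\{y\in\Omega:r_{k+1}<|y-x|<r_k\}$$
such that $s(x_k)\to e$ and $s(y_k)\to e'$.

If $r_1$ is small, each $V_k$ is a connected manifold of dimension at least two. Its compactly supported homeomorphisms therefore realize all permutations of any three of its points. A 3-cycle is a commutator in $S_3$. So there are $a_k,b_k\in\operatorname{Homeo}_c(V_k)$ with $[a_k,b_k](x_k)=y_k$.

The infinite products $a=\prod a_k$ and $b=\prod b_k$ belong to $N$ and fix $x$. They act on $E_x$ by scalars, so $[a,b]$ acts trivially on $E_x$. But $[a,b]s(x_k)=s(y_k)$, and taking limits gives $e=e'$. This is a contradiction.

For continuity, trivialize $E$ near $x$. If $s$ is within $\epsilon$ of $\bar s(x)$ on a punctured open neighbourhood of $x$, then so is $\bar s$. ∎

**Lemma 5.3.** *Let $n\ge2$, and suppose $N=\operatorname{Homeo}_c(\mathbb R^n)$ acts on a circle bundle $E\to\mathbb R^n$. Then $E$ has a continuous $N$-invariant section, unique up to a constant factor.*

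*Proof.* If $h\in N$ fixes $x$, let $\chi_x(h)$ be the scalar by which $h$ acts on $E_x$. Then $\chi_x$ is a character of the stabilizer of $x$, and $\chi_{gx}(ghg^{-1})=\chi_x(h)$. For fixed $h$, the function $x\mapsto\chi_x(h)$ is continuous on the fixed set of $h$. We show that every $\chi_x$ is trivial.

*First suppose that $h$ is the identity near $x$.* Take $x=0$, so that $h$ is supported in a shell $r<|y|<R$. Choose $g\in N$ equal to $y\mapsto(r/R)y$ on $|y|\le R$. The maps $g^khg^{-k}$, for $k\ge0$, have disjoint supports shrinking to $0$. Their product $\tilde h\in N$ fixes $0$ and satisfies $\tilde h=h\cdot g\tilde hg^{-1}$. Applying $\chi_0$ gives $\chi_0(h)=1$.

*Now let $h$ be any element fixing $x$.* Choose disjoint closed balls $D_k$ converging to a point $y$ that lies in none of them. Choose $g_k\in N$ carrying $\operatorname{supp}h\cup\{x\}$ into the interior of $D_k$. Put $\tilde h=\prod g_khg_k^{-1}\in N$.

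The product of the factors other than the $k$-th is the identity near $g_kx$. By the first case, $\chi_{g_kx}(\tilde h)=\chi_x(h)$. The first case also gives $\chi_{y_k}(\tilde h)=1$ for any $y_k\in\partial D_k$. Both $g_kx$ and $y_k$ are fixed by $\tilde h$ and converge to $y$. By continuity, $\chi_x(h)=\chi_y(\tilde h)=1$.

Since $N$ is transitive and the stabilizers act trivially on the fibres, there is an invariant set-theoretic section $s$. The section $\bar s$ of Lemma 5.2 is continuous. It is invariant because each element of $N$ acts continuously on $E$. Uniqueness follows from transitivity. ∎

*Proof of Proposition 5.1.* Call a circle bundle flat if it has locally constant transition functions. The real Chern class of a flat bundle vanishes. All spaces below have finitely generated homology, so the integral Chern class of a flat bundle is torsion.

**Manifolds.** We may assume that $n=\dim T\ge2$. For every open set $V\cong\mathbb R^n$ in the interior of $T$, extension by the identity embeds $\operatorname{Homeo}_c(V)$ in $H$. Lemma 5.3 gives an invariant section $s_V$.

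On any small open ball in $V\cap V'$, the uniqueness in Lemma 5.3 shows that $s_V/s_{V'}$ is constant. Thus $E$ is flat over the interior of $T$. The inclusion of the interior is a homotopy equivalence, so $c_1(E)$ is torsion.

**Polyhedra.** Restriction to the 2-skeleton $T^{(2)}$ is injective on $H^2(-;\mathbb Z)$. So it suffices to show that $E$ is flat over $T^{(2)}$.

Let $J$ be the group of homeomorphisms of $T^{(2)}$ that map every simplex onto itself. Iterated coning from barycentres embeds $J$ in $\Gamma$. The image lies in $H$, by the straight-line homotopy.

For a triangle $\sigma$, Lemma 5.3 gives a section $s_\sigma$ over its interior $\sigma^\circ$. The subgroup $\operatorname{Homeo}_c(\sigma^\circ)$ is normal in $J$. By uniqueness, $J$ multiplies $s_\sigma$ by a character, so $[J,J]$ fixes $s_\sigma$. By Lemma 5.2, $s_\sigma$ extends continuously to the closed triangle. The extension is still $[J,J]$-invariant.

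By coning, $J$ maps onto the group of increasing homeomorphisms of any open edge. So $[J,J]$ is transitive on the open edge, because translations of $\mathbb R$ are commutators of increasing affine maps. It follows that $s_\sigma/s_{\sigma'}$ is constant on any edge common to $\sigma$ and $\sigma'$. On each edge that lies in no triangle, choose an arbitrary continuous section.

For each vertex $v$, rescale the sections on the simplices containing $v$ so that they agree at $v$. They then glue to a continuous section over the open star of $v$. On the intersection of two open stars, the ratio of these sections is constant. Hence $E$ is flat over $T^{(2)}$. ∎

## 6. Proof of Theorem B

**(1)** Suppose $b_2(T)>0$, and choose $p\in P$ of infinite order. The group $H$ of Proposition 5.1 fixes $p$. If $nk_3=0$ for some $n\ge1$, then $\gamma(np)=0$ by Lemma 4.1. By Lemma 4.2 and Proposition 5.1, the class $np$ is torsion. This is a contradiction.

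Conversely, suppose $b_2(T)=0$. Then $P$ and $B$ are finite. The exact sequence
$$\operatorname{Hom}(B[1],U[4])\to\operatorname{Hom}(\bar K,U[4])\to\operatorname{Hom}(P[2],U[4])$$
shows that $\beta$ is killed by the product of their orders. The same then holds for $k_3=\beta^\sharp$.

**(2)** Here $B=0$. By part (1) we may assume that $P$ is finite. By Lemma 4.1(2), $\mathcal X_T$ is split exactly when $\gamma=0$. This holds exactly when there is a morphism $P\to R(T;\mathcal O^\times)[1]$ in $D(\mathbb Z\Gamma)$ that induces the identity map $P\to H^1(T;\mathcal O^\times)$.

By adjunction, the morphisms $P\to R(T;\mathcal O^\times)[1]$ form the group $\operatorname{Ext}^1(P_T,\mathcal O^\times)$ in the category of $\Gamma$-equivariant sheaves, where $P_T$ is the constant sheaf. The group $P$ is finite and the stalks of $\mathcal O^\times$ are divisible. Hence $R\mathcal Hom(P_T,\mathcal O^\times)$ is the constant sheaf $D$, and the Ext group equals $H^1_\Gamma(T;D)$.

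This last group classifies $\Gamma$-equivariant principal $D$-bundles. Under these identifications, the induced map $P\to H^1(T;\mathcal O^\times)$ sends a character to its associated line bundle, up to a universal sign. The sign can be removed by replacing the bundle with its inverse. This proves (2).

**(3)** For a surface, $H^3(T;\mathbb Z)=0$, so $k_2=0$. The orientable case follows from (1).

Let $T$ be a sphere with $m\ge1$ crosscaps, so that its Euler characteristic is $2-m$. Then $P=\mathbb Z/2$, and so $2k_3=0$. Reduction modulo $2$ identifies $P$ with $H^2(T;\mathbb Z/2)$. The complex line bundle associated with a double cover of class $x\in H^1(T;\mathbb Z/2)$ then has class $x^2$. Recall that $w_1^2[T]\equiv m\pmod2$.

If $m$ is odd, the orientation cover therefore gives the nonzero class in $P$. The action of $\Gamma$ lifts canonically to this cover, so $k_3=0$ by (2).

Suppose $m$ is even. The class $x$ of an equivariant double cover is $\Gamma$-invariant. The cores of the crosscaps form a basis of $H_1(T;\mathbb Z/2)$, and some homeomorphism permutes them cyclically. So $x$ takes the same value on all of them, that is, $x\in\{0,w_1\}$. In both cases $x^2=0$. By (2), $k_3\ne0$.

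**(4)** Let $t\in H^1(S^1;\mathbb Z)$ and $v\in H^2(\mathbb{RP}^2;\mathbb Z)$ be generators. Then $P=\mathbb Z/2$ is generated by $v$, and $B=\mathbb Z/2$ is generated by $b=tv$. Let $H=\mathbb Z/2$ act by the half-turn of $S^1$.

The exponential sequence identifies $\bar K$, up to a shift, with the truncation of $R(T;\mathbb Z)$ to degrees $2$ and $3$. Hence $\alpha(b)=\pm d_2(b)$ in the spectral sequence
$$H^i(H;H^j(T;\mathbb Z))\Rightarrow H^{i+j}_H(T;\mathbb Z).$$

The class $v$ is pulled back from a space with trivial action, so $d_2v=0$. The action on $T$ is free, and $t$ does not descend to $T/H$. So $d_2t$ is the nonzero element of $H^2(H;\mathbb Z)$. By the Leibniz rule, $d_2(b)=(d_2t)v$. This is the reduction of $d_2t$ in $H^2(H;\mathbb Z/2)$, which is nonzero. Lemma 4.1 gives $k_2\ne0$. ∎

**Example.** For $n\ge2$, the space $\mathcal X_{\mathbb{RP}^n}$ is split if and only if $n$ is even. The only candidate bundle in (2) is $S^n\to\mathbb{RP}^n$. For even $n$ it is the orientation cover. For odd $n$, multiplication by $i$ on $S^n\subset\mathbb C^{(n+1)/2}$ induces an involution of $\mathbb{RP}^n$ whose two lifts both have order four.

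## 7. Proofs of Theorem C and Corollary D

**Lemma 7.1.** *Let a finite group $G$ act freely and simplicially on a finite connected simplicial complex $Y$ with at least one edge. Then there is a compact connected metrizable free $G$-space $T\supset Y$ with $\operatorname{Homeo}(T)=G$, and an equivariant retraction $T\to Y$ that induces an isomorphism on Čech cohomology.*

*Proof.* Write $c(x,Z)$ for the number of components of $Z\setminus\{x\}$. Choose $c_0\ge2$ with $c(x,Y)\le c_0$ for all $x\in Y$.

Put $Y_0=Y$. At stage $n\ge1$, choose a point $x_n\in Y_{n-1}$ outside $Gx_1\cup\dots\cup Gx_{n-1}$. Form $Y_n$ by attaching $nc_0$ arcs, each by one endpoint, at every point of $Gx_n$, equivariantly. By running diagonally through countable bases of the spaces $Y_k$, we can arrange that the points $x_n$ meet every nonempty open subset of every $Y_k$.

Let $T$ be the inverse limit of the retractions $Y_n\to Y_{n-1}$ that collapse the new arcs. It is a compact connected metrizable free $G$-space. The union $\bigcup Y_k$ is dense in $T$, and hence so is the set $\{x_n\}$. The bonding maps are homotopy equivalences, so the cohomology statement follows from the continuity of Čech cohomology.

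The projection $T\to Y_k$ is a closed surjection. Its fibres are inverse limits of finite trees, so they are connected. If $x\in Y_k$ lies in no orbit $Gx_n$ with $n>k$, its fibre is $\{x\}$, and therefore $c(x,T)=c(x,Y_k)$. If $x\notin\bigcup Y_k$, then $T\setminus\{x\}$ contains a dense connected set, so $c(x,T)=1$. It follows that
$$nc_0<c(x,T)\le(n+1)c_0\quad\text{for }x\in Gx_n,$$
while $c(x,T)\le c_0$ at all other points.

Every homeomorphism $h$ of $T$ therefore preserves each orbit $Gx_n$. The finitely many closed sets $\{x:hx=gx\}$, for $g\in G$, cover a dense set and hence cover $T$. They are disjoint because the action is free. Since $T$ is connected, one of them is all of $T$. So $h\in G$. ∎

*Proof of Theorem C.* For a compact $G$-space $T$, let $R'(T)$ be the fibre of
$$\tau^{\le3}R(T;\mathbb Z)\to\bigl(H^3(T;\mathbb Z)/\text{torsion}\bigr)[-3].$$
Its cohomology agrees with that of $T$ in degrees at most $2$, and is $H^3(T;\mathbb Z)_{\rm tor}$ in degree $3$.

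We will use the following observation. Suppose a complex has no cohomology above degree $3$ and maps to $R(T;\mathbb Z)$, isomorphically on cohomology in degrees at most $2$ and isomorphically onto the torsion in degree $3$. Then the map lifts to an isomorphism with $R'(T)$. In particular, the exponential sequence gives a triangle
$$R'(T)\to C(T)\to K^\bullet(T)\to R'(T)[1].\tag{8}$$

**Step 1: reduction to integral cochains.** Put $W=\mathbb C\oplus\mathbb C[G]$. Let $T$ be a compact connected metrizable free $G$-space with more than one point. We claim that $C(T)\cong W$ as $\mathbb QG$-modules, with $1\mapsto(1,0)$.

Write $C(T)=\mathbb C\oplus V$, where $V$ is the kernel of an invariant state. Choose a nonempty open set whose translates are disjoint, and a nonzero function in $V$ supported in it. The translates of this function span a copy of $\mathbb C[G]$ in $V$. Also $V$ has the cardinality of the continuum. So every simple $\mathbb QG$-module has continuum multiplicity in $V$, as it does in $\mathbb C[G]$. The claim follows by semisimplicity.

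Since $G$ is finite, $W$ is an injective $\mathbb ZG$-module. A morphism from a complex to $W$ in $D(\mathbb ZG)$ is therefore determined by its effect on $H^0$. By (8), $K^\bullet(T)$ is the cone of the unique morphism $R'(T)\to W$ that sends $1\in H^0(T;\mathbb Z)$ to $(1,0)$.

Now shift $L$ to a complex $L^\bullet$ with cohomology in degrees $0,1,2$. Let $R$ be the fibre of
$$W\to U_G=H^0(L^\bullet)\to L^\bullet,$$
where the first map is $(\zeta,v)\mapsto(e^{2\pi i\zeta},v)$. The cohomology groups of $R$ in degrees $0,1,2,3$ are
$$\mathbb Z,\qquad 0,\qquad H_2L,\qquad H_1L .$$
The complex $L^\bullet$ is the cone of the unique morphism $R\to W$ that sends $1$ to $(1,0)$.

It therefore suffices to find a space $T$ as above with $\operatorname{Homeo}(T)=G$ and $R'(T)\cong R$. After multiplying by $-1$ if necessary, such an isomorphism preserves the generator of $H^0$.

**Step 2: realizing $R$.** Let $M=R\operatorname{Hom}_{\mathbb Z}(R,\mathbb Z)$, with the dual action. Because $H_2L$ is torsion-free and $H_1L$ is finite, the universal coefficient theorem gives $H_0M=\mathbb Z$ and $H_1M=0$. It also shows that $H_2M$ is finitely generated and that all other homology vanishes. Represent $M$ by a complex in degrees $0,1,2$.

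Start with the universal cover $Y$ of a finite presentation complex of $G$. Its cellular chain groups are free $\mathbb ZG$-modules, and $H_1M=0$. So there is an equivariant chain map $f\colon C_*(Y)\to M$ inducing the identity on $H_0$.

Attach finitely many free orbits of 2-spheres to $Y$, and send them to generators of $H_2M\subset M_2$. This makes $H_2(f)$ surjective. The space is still simply connected, so every class in $\ker H_2(f)$ is spherical. Attach finitely many free orbits of 3-cells along generators of this kernel, and extend $f$ by zero.

We now have a finite free $G$-complex $Y$ of dimension at most $3$, and $f$ is an isomorphism on $H_i$ for $i\le2$. The only homology of the fibre of $f$ is the free abelian group $H_3(Y)$, in degree $3$. Dualizing gives a morphism $R\to C^*(Y)$. It is an isomorphism on $H^i$ for $i\le2$, and it is injective on $H^3$ with torsion-free cokernel. Hence $R\cong R'(Y)$.

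Replace $Y/G$ by a homotopy equivalent finite simplicial complex with at least one edge, and replace $Y$ by its universal cover. Lemma 7.1 then gives a space $T$ with $\operatorname{Homeo}(T)=G$ and $R'(T)\cong R'(Y)\cong R$. ∎

*Proof of Corollary D.* Take $G=(\mathbb Z/2^r)^2$, $B=0$, and $P=\mathbb Z$ with the trivial action. Then
$$\operatorname{Ext}^2_{\mathbb ZG}(\mathbb Z,U_G)=H^2(G;\mathbb C^\times)\cong\mathbb Z/2^r .$$
By Theorem C, every element of this group is the class $\gamma$ of some space. All these spaces have $\pi_1=G$, $\pi_2=\mathbb Z$ and $\pi_3=U_G$, with the same actions. By Lemma 4.1(2), their invariants $k_3$ take each of the orders $1,2,\dots,2^r$. The order of $k_3$ is a homotopy invariant, so we obtain $r+1$ distinct homotopy types.

For the second assertion, take $G=B=\mathbb Z/2$ and $P=\mathbb Z$, with trivial actions. The map
$$\operatorname{Ext}^2_{\mathbb ZG}(\mathbb Z/2,\mathbb Z)\to H^2(G;\mathbb Z)=\mathbb Z/2$$
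is onto, because its image is the kernel of multiplication by $2$. So there is a class $\alpha$ with $\alpha(b)\ne0$ for the generator $b$ of $B$.

Use Theorem C to realize both this class and $\alpha=0$, with $\beta=0$ in each case. The two spaces have the same homotopy groups and actions. The first has $k_2\ne0$ by Lemma 4.1, and the second has $k_2=0$ by Theorem A. ∎
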